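# A short proof of the sliding calculus for combed 3-manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Petronio proved that concave combings of compact 3-manifolds correspond to branched standard spines modulo standard sliding moves. Their proof imports from their monograph the technical result that a sequence of moves through non-standard spines can be replaced by one through standard spines. We give a self-contained proof of the whole theorem. Any branched spine becomes standard when it is unzipped along suitable arcs, and any two systems of arcs can be unzipped together. These two observations replace the imported result.

## 1. The theorem

Manifolds are smooth, compact, connected and oriented. Diffeomorphisms preserve orientation, and vector fields are nowhere zero.

Write M = {ρ ≥ 0} inside a slightly larger 3-manifold, with 0 a regular value of ρ. A field v is *concave* if v²ρ > 0 wherever ρ = vρ = 0. It is *traversing* if all its orbits are compact segments. A *trivial sphere* is a boundary sphere with exactly one circle of tangency. It can be capped off by a *trivial ball* (B³, ∂/∂z).

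Let Comb be the set of concave pairs (M,v) without trivial spheres, up to diffeomorphism and homotopy through concave fields. The boundary may be empty.

A branched standard spine P has a thickening (M(P),v(P)), which is concave and traversing. Let Obj be the set of isomorphism classes of those P whose thickening has exactly one trivial sphere. Capping off this sphere defines r: Obj → Comb. The *standard sliding moves* are the sixteen sliding Matveev–Piergallini (MP) moves and the two snake moves. Section 2 recalls these definitions.

**Theorem** (Benedetti–Petronio [2, Theorem 3.2]). *The map r is surjective, and r(P) = r(P′) if and only if P and P′ are related, within Obj, by standard sliding moves and their inverses.*

### Previous work

For closed manifolds, the calculus is due to Ishii [6] in terms of flow-spines, and to Benedetti and Petronio [1] in the standard form above.

The proof with boundary [2, 3] uses "normal sections", which consist of a disc and one surface for each outflow region of ∂M. It then imports two results from [1]: non-standard spines can be made standard, and so can sequences of moves. The factorization of a general sliding 0–2 move into standard moves is [1, Lemma 4.5.1]. My description of [1] follows the accounts in [2, 3, 5].

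Petronio [11] treats more general boundary behaviour, but allows non-standard spines and more moves. The recent papers [5, 10] take the closed calculus as input and change its generators.

### What is new

The proof below imports no theorem about spines beyond the definition of r. Its new parts are these.

1. **Standardness (Section 6).** Spines and sequences of moves are both made standard by one common-refinement argument.
2. **The 0–2 move (Section 5).** Its factorization follows from one symmetric identity, with no enumeration of branchings.

Section 3 is the usual general-position argument, as in [1, 11]. Section 4 is the disc argument of [6, 2], without the boundary components of a normal section or the step needed to compare them. Section 8 adds a short proof of the other theorem of [2], the invariance of torsion under sliding.

## 2. Local models and moves

### Stacks

Let U be an oriented disc. For 1 ≤ i ≤ k, let Hᵢ = {fᵢ ≥ 0} ⊂ U, where fᵢ < 1/9 is smooth with regular zero set Cᵢ. Consider the *block*

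$$\{(p,z)\in U\times[0,k+1] : (z-i)^2\ge f_i(p)\ \text{ for } 1\le i\le k\}$$

with the field ∂/∂z. This is a box from which a thin plate over Hᵢ has been removed at level i. Its space of orbits is the *stack* O(H₁,…,H_k). Label each orbit by the set of levels at which it starts, is tangent to a plate, or ends.

- O( ) is the disc U.
- O(H₁) has a singular *edge* 012, where three sheets meet: the *lower* sheet 01, the *upper* sheet 12 and the *long* sheet 02.
- O(H₁,H₂) is a copy of U, with H₁ attached from below along C₁ and H₂ attached from above along C₂. A transverse crossing of C₁ and C₂ gives a *vertex* 0123. Its four edges and six sheets are labelled by the triples and pairs in 0123.

A *branched polyhedron* is a compact connected polyhedron with non-empty singular set, locally modelled on these three stacks. The orientation of sheets and the distinction between upper and lower are part of the structure. They encode the branching and screw-orientation of [2].

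The *regions* are the components of the non-singular set. The polyhedron is a *standard spine* if all its regions and edges are open cells.

Labels are local names, and only their order matters. Thus an edge with letters p < q < r has lower sheet pq, upper sheet qr and long sheet pr. Labels also name the simplices of the dual triangulation, so a vertex may be viewed as an ordered tetrahedron.

To *thicken* a branched polyhedron, place the corresponding blocks over its vertices and edges, and a product with an interval over each region. Glue their vertical sides orbit to orbit. The choices are increasing identifications of intervals, which form a convex set. The result is therefore unique up to diffeomorphism and rescaling of the field. For a standard spine P it is (M(P),v(P)).

### Moves

Call a pair of letters in an ordered set *extreme* if it consists of the two lowest or the two highest letters.

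**MP moves.** Take five ordered letters and a pair F among them. The positive MP move replaces the two tetrahedra not containing F by the three containing F. It creates a triangular region labelled F. The move is *sliding* if F is not extreme. Eight pairs and two orientations give the sixteen sliding moves. The other four moves reconnect the tangency curves on the boundary.

**Lunes.** A positive *lune*, or sliding 0–2 move, pushes C₁ across C₂ in O(H₁,H₂), creating two crossings.

Equivalently, take a properly embedded arc α in a region xy, where x < y, with distinct endpoints on edges xyu and xyw. Choose an order on xyuw that extends the orders of these edges and in which uw is not extreme. We call α with this order a *lune arc*. The move Q → Q_α cuts the region along α and creates two vertices xyuw, one on each side of α. They are joined by edges xuw and yuw, which bound a new bigon uw.

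An end of α is *long* if it lies in the long sheet of its edge. This means that its letter lies between x and y.

**Snakes.** A *snake* is a lune along a small boundary-parallel arc near one point of an edge. Both ends lie in the same sheet, so both must be long. The two orders of u and w give the two versions of the move.

Positive lunes, and MP moves in either direction, preserve standardness. Inverse lunes need not. We write P ∼ P′ if P and P′ are related by standard sliding moves and their inverses through standard spines.

## 3. Moves are deformations

A *deformation* is a smooth family of concave traversing pairs. Up to diffeomorphism, it is a homotopy of such fields on a fixed manifold.

**Lemma 1.** *Every concave traversing pair with a tangency circle deforms to the thickening of a branched polyhedron. Two thickenings are related by a deformation if and only if the polyhedra are related by lunes, sliding MP moves and their inverses.*

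*Proof.* **Charts.** Let (N,v) be concave and traversing, and take a thin flow box around an orbit with k tangencies. Near the i-th tangency, ρ is strictly convex along the flow. The Morse lemma with parameters puts it in the form (z−i)² − fᵢ(p), with dfᵢ ≠ 0. So the orbit has a neighbourhood that is a block and a union of orbits. These charts vary smoothly with v.

If each orbit has at most two tangencies, and the corresponding curves cross transversely, then (N,v) is the thickening of its orbit space.

**General position.** Tilting the field between two consecutive levels of a block inserts any small compactly supported diffeomorphism of U as holonomy. Hence the curves Cᵢ can be perturbed independently, also in one-parameter families, without changing the field near ∂N.

By transversality, a generic system of embedded plane curves has only transverse double points. A generic path of such systems has, in addition, finitely many simple tangencies and triple points: the Reidemeister II and III events. Both conditions are open over compact sets. We can therefore achieve them successively in finitely many charts covering N, or N×[0,1] for a deformation.

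This proves the first assertion. It also shows that, along a generic deformation, the orbit space changes only at these two kinds of event.

**The events.** A Reidemeister II event is a lune or its inverse, by definition.

At a Reidemeister III event, the curve C₃ along which H₃ is attached to the top of O(H₁,H₂) moves across the vertex. This is the usual picture of an MP move. Its type is read from the labels:

| Crossing | Inside the third Hᵢ | Outside it |
|---|---|---|
| C₁ ∩ C₂ | 0123 | 0124 |
| C₂ ∩ C₃ | 1234 | 0234 |
| C₁ ∩ C₃ | no vertex | 0134 |

The event switches the column in every row. So F = {i,j} with i ∈ {0,1} and j ∈ {3,4}, and the move is sliding. All eight moves of this form occur, since we can change the sides of H₁ and H₃ and reflect U.

**The converse.** Moving the plates inside a block realizes lunes and these eight MP moves by deformations.

The other eight sliding moves have F = {2,j}. As in [10], we factor them. Write the two extreme pairs as {j,j′} and {i,i′}, and let T(a) be the tetrahedron omitting a. Start with T(2) and T(j). Perform the lune in the region i′j′ from the edge i′j′2 to the edge i′j′j, parallel to the edge joining the two vertices. This is allowed because 2j is not extreme in i′2jj′.

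The lune creates two copies of T(i), and cuts off a triangle i′j′ with vertices T(2), T(j), T(i). Remove this triangle by the inverse of one of the first eight moves. What remains is T(i), T(i′), T(j′), the three tetrahedra containing F. ∎

## 4. Removing a ball

**Lemma 2.** *Every concave pair (M,v) contains a trivial ball with traversing complement. Up to deformation, this complement depends only on the diffeomorphism and concave homotopy class of (M,v).*

*Proof.* All discs in this proof are compact, embedded in the interior of M, and transverse to v. Let φ be the flow. A disc D thickens to a trivial ball

$$\{\varphi_s(p): p\in D,\ s^2\le f(p)\},$$

where f ≥ 0 is small and vanishes, to first order, exactly on ∂D. Conversely, every trivial ball can be flattened along the flow to such a thickening of its equatorial disc.

Say that a family of discs *blocks* v if their interiors meet every complete orbit, that is, every orbit defined for all real times. The complement of the open thickening of D is concave. It is traversing exactly when D blocks v, because an infinite half-orbit in a compact set accumulates on a complete orbit.

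A blocking disc still blocks after a small change of v. Otherwise, a limit of complete orbits missing its interior would be a complete orbit of v missing its interior.

Call two blocking discs *equivalent* if they are isotopic through blocking discs. Their complements are then related by a deformation.

**(a) There is a finite disjoint blocking family avoiding any given finite union Z of discs.** The union of the complete orbits is compact, so finitely many discs Δ₁,…,Δₙ block v. They may intersect, and we replace them one at a time.

Around each point of Δⱼ, take a small disc in a slight extension of Δⱼ. Push it a short time along the flow so that it misses Z and the replacements of Δ₁,…,Δⱼ₋₁. This is possible because an orbit meets those discs at a discrete set of times. Finitely many of the small discs cover Δⱼ. Using distinct times for them makes their images disjoint.

**(b) A finite disjoint family lies in the interior of one disc.** Disjoint discs do not separate M, so we can join them into a tree by disjoint arcs issuing from their boundaries. Generic arcs are nowhere tangent to v.

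At each point of such an arc, the planes tangent to the arc and transverse to v form an affine line. Hence the arc thickens to a narrow transverse band matching the discs at its ends. Smooth the union and enlarge it slightly. The resulting disc lies as close as we wish to the family and the arcs.

Together, (a) and (b) give a blocking disc.

**(c) Any two blocking discs D₀, D₁ are equivalent.** If they are disjoint, (b) gives a disc containing both. It shrinks onto either one through blocking discs.

In general, (a) gives blocking families E₀ and E₁, disjoint from each other and from D₀ ∪ D₁. Join E₀ into a tree by arcs avoiding D₀ ∪ E₁. Join E₁ by arcs avoiding D₁ ∪ E₀. Generically the two sets of arcs are disjoint. By (b) we obtain blocking discs D₀′ and D₁′ such that consecutive terms of D₀, D₀′, D₁′, D₁ are disjoint.

Finally, divide a homotopy of v into finitely many intervals, on each of which one disc blocks. Apply (c) at the endpoints of the intervals. ∎

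## 5. Lunes on a standard spine

We move one end of a lune arc around the boundary of its region, as in the unbranched theory [8]. Two things need care. Every move must be sliding. Also, a region can meet an edge several times, so one end could run into the other on a different sheet (compare [4, Section 6]). The argument below never passes one end through the other.

**Lemma 3.** *Let α be a lune arc in Q. Obtain α′ by moving one end around an adjacent corner of the region, without passing the other end. If α′ has a long end, it can be ordered so that Q_α and Q_α′ differ by two sliding MP moves, one positive and one inverse.*

*Proof.* Let the fixed end lie on xyu. Let the other end move from xyw to xyw′, around the vertex xyww′. The orders on xyuw and xyww′ agree on xyw, so they extend to an order on all five letters. Use this order for α′.

The pair uw is not extreme among the five letters, because it is not extreme in xyuw. The pair uw′ is not extreme among the five letters or in xyuw′, because one of its letters lies between x and y.

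In Q_α, apply the MP move to xyww′ and the adjacent copy of xyuw. It creates the region uw′, so it is sliding. The result consists of the four tetrahedra

$$xyuw,\qquad xyuw',\qquad xuww',\qquad yuww',$$

glued along all their common faces except xyu. This description is symmetric in w and w′. So the same polyhedron arises from Q_α′ by the sliding move that creates uw. ∎

**Lemma 4.** *If P is standard and α is a lune arc, then P_α ∼ P.*

*Proof.* Let α have endpoints a and b and lie in the disc region R.

*Case 1: the end at a is long, and R does not contain all three sheets at a.* The boundary circle of R passes through a at most twice, once at the end of α. Of the two paths along this circle from the end at b to the end at a, one therefore avoids the other passage. Move b along that path, using Lemma 3 at each corner. When b arrives next to a, the lune is a snake.

*Case 2: some end, say the one at a, is not long.* Let its edge have letters p < q < r. Perform a snake σ on this edge, next to a and disjoint from α. The two outer halves of the edge now meet at a vertex p < q₁ < q₂ < r. They are labelled pq₁r and pq₂r, and the version of the snake decides which half contains a.

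- If α starts in the lower sheet, put a on pq₂r. Around the corner, the sheet pq₂ is the long sheet of pq₁q₂.
- If α starts in the upper sheet, put a on pq₁r. Around the corner, the sheet q₁r is the long sheet of q₁q₂r.

Move a around this corner to obtain α′. Its new end is long and lies on a side of the bigon q₁q₂. Exactly one of the three sheets there belongs to the bigon, so Case 1 applies to α′ in P_σ. Using Lemma 3, and the fact that disjoint moves commute,

$$P\sim P_\sigma\sim (P_\sigma)_{\alpha'}\sim (P_\sigma)_\alpha=(P_\alpha)_\sigma\sim P_\alpha .$$

*Case 3: both ends are long.* Move b along ∂R, using Lemma 3, until either the lune is a snake or this end stops being long. Until then b cannot run into a on a different sheet, since an edge has only one long sheet. If the end stops being long, apply Case 2. ∎

## 6. Unzipping along hairs

Splitting a branched surface is a classical operation. Related constructions along paths are the tunnels of [2, Section 4.4] and the unbranched "snake paths" of [7]. Here we use splitting to produce common refinements.

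A *hair* on a branched polyhedron Q is a path that starts on an edge, enters its long sheet, and ends inside a region. It avoids vertices. Whenever it meets an edge again, it passes between the long sheet and one of the other two.

A *diagram* A is a finite set of hairs in general position. Its only multiple points are transverse double points inside regions, and at each of them one strand is chosen to pass over the other.

Define Q_A by *unzipping* a narrow strip S around each hair into a lower and an upper copy, joined along the rim of the strip. Precisely, make these local replacements:

| Part of the hair | In Q | In Q_A |
|---|---|---|
| initial point | O(H) | O(H ∪ S), corners rounded |
| ordinary point or tip | O( ) | O(S) |
| passage between long and upper sheets | O(H) | O(H,S) |
| passage between long and lower sheets | O(H) | O(S,H) |
| double point, S′ over S | O( ) | O(S,S′) |

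The replacements agree where they meet, and Q is unchanged away from A. They do not involve any ordering of the hairs. Say that A *fills* Q if Q_A is standard.

**Lemma 5.**

1. *If a diagram A′ is obtained from A by adding hairs, then Q_A′ is obtained from Q_A by positive lunes.*
2. *Every Q has a filling diagram. It can be chosen to avoid the support of a given positive lune or MP move.*

*Proof.* (1) Draw each new hair gradually from its initial point. A very short hair changes nothing. Afterwards the polyhedron changes only when the tip crosses an edge of Q, which is one positive lune, or crosses a strip already drawn, which is two.

(2) Each region is the interior of a compact surface with non-empty boundary. Choose a non-empty system of disjoint proper arcs, with distinct endpoints on edges, that cuts all regions into discs.

To avoid a lune arc, first include it in the system and then replace it by a parallel copy. To avoid an MP move, slide the endpoints off the closed edge on which the move takes place.

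Turn each arc into a hair. Prolong its final end slightly across the edge. If its initial end is not long, precede it by a small U-turn in the long sheet of that edge. These additions only make slits and cut off small half-discs. So the resulting diagram A still cuts the regions of Q into discs.

The regions of Q_A come from these discs and from the two copies of each strip. Each copy is divided into discs by edges crossing it from side to side. The first of these, at the initial point of the hair, is joined to one of the old discs along a single arc. Hence all regions of Q_A are discs.

Since Q_A is connected, its singular set is then connected. It contains a vertex, because some hair crosses an edge. So Q_A is standard. ∎

**Proposition 6.** *Suppose that standard spines P and P′ are related by lunes, sliding MP moves and their inverses, through arbitrary branched polyhedra. Then P ∼ P′.*

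*Proof.* For a branched polyhedron Q, let c(Q) be the ∼-class of Q_A, where A is any filling diagram.

This does not depend on A. Given another filling diagram B, put A ∪ B in general position by a small isotopy of B, and let B pass over A. By Lemma 5(1), the polyhedron unzipped along A ∪ B arises from each of the standard spines Q_A and Q_B by positive lunes. Lemma 4 gives

$$Q_A\sim Q_{A\cup B}\sim Q_B .$$

Now let Q → Q′ be a positive lune or a positive sliding MP move. Choose a filling diagram A that avoids its support. Then A is also a diagram on Q′, and the same positive move takes Q_A to Q′_A. Thus Q′_A is standard and Q_A ∼ Q′_A, by Lemma 4 in the case of a lune. So c(Q) = c(Q′).

It follows that c(P) = c(P′). The empty diagram fills a standard spine, so P ∼ P′. ∎

## 7. Proof of the theorem

Let [M,v] ∈ Comb. By Lemma 2, removing a suitable trivial ball leaves a concave traversing pair, which has exactly one trivial sphere. By Lemma 1, this pair deforms to the thickening of some Q. By Lemmas 5 and 1, it deforms further to the thickening of a standard spine Q_A. Then Q_A ∈ Obj and r(Q_A) = [M,v].

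Standard sliding moves are realized by deformations, by Lemma 1. They therefore preserve membership in Obj and the value of r.

Conversely, suppose r(P) = r(P′). By Lemma 2, the thickenings of P and P′ are related by a deformation. By Lemma 1, P and P′ are related by lunes, sliding MP moves and their inverses. By Proposition 6, P ∼ P′. ∎

## 8. Complement: invariance of torsion

To obtain invariants of combings, [2] combines the theorem with the following result, proved there by subdividing and computing with spiders.

**Proposition 7** ([2, Theorem 2.1]). *The torsions of a branched standard spine are invariant under sliding moves.*

*Proof.* Let X(P) be the dual ordered triangulation with all its vertices identified. Fix a representation of its fundamental group in the units of a ring Λ. The canonical spider of [2] joins each simplex to its last vertex. So the preferred basis of the twisted chain complex C(X(P)) consists of the lifts whose last vertex is the base point. The same rule gives a basis for any one-vertex complex of ordered simplices.

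For a face G of an ordered simplex, let K(G) be the based quotient complex spanned by the faces containing G. Suppose G is not an initial segment, and choose k ∉ G with k < max G. The faces pair off as (σ ∪ {k}, σ). Each pair has a common last vertex, so its incidence coefficient is ±1. Filtering by the size of σ shows that K(G) is an iterated extension of complexes Λ → Λ with differential ±1.

By multiplicativity of torsion [9, §3], if such a complex is the kernel or cokernel in a based short exact sequence, the other two terms have the same homology and the same torsion up to sign.

Let P → P′ be a positive move creating the region F, and let Fᶜ be the set of remaining letters. The sliding condition says exactly that neither F nor Fᶜ is an initial segment.

For an MP move, attach the 4-simplex on the five letters to X(P), obtaining Y. Then Y contains X(P) and X(P′), and the two quotient chain complexes are K(F) and K(Fᶜ).

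For a lune, attach the tetrahedron xyuw to X(P) along xyu and xyw, obtaining Y. The quotient is K(F). Folding together the two new tetrahedra of X(P′) maps C(X(P′)) onto C(Y). The kernel is K(Fᶜ), with basis the differences of the two copies of each face containing xy.

In both cases the maps to Y induce the natural identification of X(P) with X(P′) up to homotopy. So the torsions agree up to sign.

For the torsion relative to the inflow ("white") boundary components, truncate the simplices at the corresponding vertices. These are never last vertices, so the same argument applies.

For sign-refined torsion, use Turaev's normalizing sign [12], with exponent Σ aᵢbᵢ. Here aᵢ and bᵢ are the total ranks of the chains and of the homology in degrees at most i. Cancelling a pair in degrees d+1 and d, placed last in the bases, multiplies the normalized torsion by its incidence sign and by $(-1)^{a_{d-1}}$. This factor is the same for Λ and for real coefficients, so it cancels in the refinement. ∎

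## References

1. R. Benedetti, C. Petronio, *Branched Standard Spines of 3-manifolds*, Lecture Notes in Math. 1653, Springer, 1997.
2. R. Benedetti, C. Petronio, *Torsion invariants of combed 3-manifolds with boundary pattern and Legendrian links*, arXiv:math/9809148.
3. R. Benedetti, C. Petronio, *Combed 3-manifolds with concave boundary, framed links, and pseudo-Legendrian links*, arXiv:math/0001162.
4. N. Dunfield, M. Obeidin, C. Rudd, *Computing a link diagram from its exterior*, arXiv:2112.03251.
5. S. Garoufalidis, R. Kashaev, S. Suzuki, *Combinatorial description of closed 3-manifolds via ordered ideal triangulations*, arXiv:2605.29443.
6. I. Ishii, *Moves for flow-spines and topological invariants of 3-manifolds*, Tokyo J. Math. 15 (1992).
7. T. Kalelkar, S. Schleimer, H. Segerman, *Connecting essential triangulations I: via 2-3 and 0-2 moves*, arXiv:2405.03539.
8. S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, Springer, 2003.
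9. J. Milnor, *Whitehead torsion*, Bull. Amer. Math. Soc. 72 (1966).
10. K. Muramatsu, S. Suzuki, K. Taguchi, *On Matveev–Piergallini moves for branched spines*, arXiv:2405.18743.
11. C. Petronio, *Generic flows on 3-manifolds*, arXiv:1211.6445.
12. V. Turaev, *Introduction to Combinatorial Torsions*, Birkhäuser, 2001.
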